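\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Deg}{\mathrm{D}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Sharp cohomology bounds on a projective variety]{Sharp cohomology bounds for one-dimensional sheaves on a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound $h^0(F)$ for semistable sheaves $F$ with Hilbert polynomial $dm+\chi$ on a projective scheme $X$, in terms of the least degree $s$ of a surface in $X$. The bound holds for $d$ beyond an explicit threshold of optimal order, and it is attained for all such $d$ and all $\chi$ on the Fermat surface. For $s=1$ it is the bound of Choi and Chung. A second bound holds for all $d$ and depends on the geometry of $X$. It gives the maximum of $h^0(F)$ up to an additive constant on every integral surface, every smooth threefold of Picard number one and every homogeneous variety of dimension at least two.
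\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\subsection{Motivations and the main theorems}
We work over $\CC$ and write $t_+=\max\{t,0\}$. A theorem of M.~Noether, proved by Hartshorne \cite{har}, gives the largest dimension of a linear series of given degree on an integral plane curve. Choi and Chung \cite{cc} extended it to every semistable sheaf $F$ with Hilbert polynomial $dm+\chi$ on a projective variety $X\subset\PP^n$. Put $g(d)=\binom{d-1}{2}$. They show that $h^0(F)=\chi_+$ if $|\chi|\ge g(d)$, and that otherwise
\begin{equation}\label{eq:cc}
h^0(F)\le \binom{k+2}{2}+(k-d+\epsilon+2)_+,
\end{equation}
where $\chi+\frac{d(d-3)}2=kd+\epsilon$ and $0\le\epsilon<d$. This is sharp when $X$ contains a plane. They leave open whether it is attained on other varieties.

We show that for large $d$ it is not, and we find the bound that replaces it. For positive integers $s,d$ and $r\in\ZZ$, set
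\[
c_r=\sum_{i=0}^{s-1}\binom{\lfloor (r+i)/s\rfloor-i+2}{2},
\]
where $\binom a2=0$ for $a<2$, and
\[
\kappa=d+s(s-4),\qquad b_r=c_r-c_{r-d},\qquad \chi_r=b_r-b_{\kappa-r}.
\]

\begin{theo}\label{main1}
Let $2\le s\le\delta$. Let $X\subset\PP^n$ be a closed subscheme which is defined by forms of degree at most $\delta$ and contains no surface of degree less than $s$. Let $d\ge 30s\delta$ and $\chi\in\ZZ$, and let $r$ be the integer with $\chi_r\le\chi<\chi_{r+1}$.
\begin{enumerate}
\item Every semistable sheaf $F$ on $X$ with Hilbert polynomial $dm+\chi$ satisfies
\begin{equation}\label{eq:main}
h^0(F)\le\max\{b_r,\ b_{r+1}-(\chi_{r+1}-\chi)\}.
\end{equation}
\item Suppose $X$ contains a smooth surface of degree $s$ in a $\PP^3$, one of whose plane sections consists of $s$ lines. Then equality holds for some stable sheaf.
\end{enumerate}
\end{theo}

For $s=1$ and $|\chi|<g(d)$, formula \eqref{eq:main} is \eqref{eq:cc}. At $\chi=0$ the bound drops from about $d^2/8$ to about $d^2/8s$. Part (2) applies to Fermat surfaces, and to all smooth quadrics and cubics of dimension two or three. The constant $30$ is not optimized, but \eqref{eq:main} can fail for $d=(s-1)\delta$ (Example \ref{ex:range}).

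Theorem \ref{main1} is the best bound depending only on $s$, $d$ and $\chi$. On a particular $X$ it can exceed the true maximum by a term of order $d$, which our second theorem identifies.

Let $X$ be a projective scheme of dimension at least two with an ample line bundle $\cO_X(1)$, and let $s$ be the least degree of a surface in $X$. Let $\Deg(X)$ be the set of degrees of effective $1$-cycles, including $0$. If $L$ is a torsion-free sheaf of rank one on an integral surface $Y\subset X$ of degree $s$, write
\[
\chi(L(m))=\tfrac s2m^2+\rho(L)m+\chi(L).
\]
Let $\Theta(Y)\subset\frac s2+\ZZ$ be the set of all the numbers $\rho(L)$. It is a union of classes modulo $s$. Call a triple $(\rho,\rho',u)$ \emph{admissible} if $\rho$ and $\rho'$ are nonnegative elements of the same $\Theta(Y)$, $u\in\Deg(X)$, and $\rho+\rho'+u=d$. With $\mu=\chi/d$, define $\beta_X(d,\chi)$ to be the largest of $\chi_+$ and the numbers
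\begin{equation}\label{eq:phi}
\varphi=\min\Big\{\frac{\rho^2}{2s},\ \frac{\rho'^2}{2s}+(\rho+\rho')\mu\Big\}+u\mu_+
\end{equation}
attached to admissible triples.

\begin{theo}\label{main2}
There is a constant $c$, depending only on $(X,\cO_X(1))$, with the following properties.
\begin{enumerate}
\item For all $d$ and $\chi$, every semistable sheaf $F$ on $X$ with Hilbert polynomial $dm+\chi$ satisfies $h^0(F)\le\beta_X(d,\chi)+c$.
\item Let $d\in\Deg(X)$ with $d\ge c$. Suppose that $d$ divides $\chi$, or that
\begin{itemize}
\item[$(*)$] for each integral surface $Y\subset X$ of degree $s$, the degrees of the integral curves meeting $Y$ generate the semigroup $\Deg(X)$.
\end{itemize}
Then some semistable sheaf $F$ with Hilbert polynomial $dm+\chi$ satisfies $h^0(F)\ge\beta_X(d,\chi)-c$.
\end{enumerate}
\end{theo}

Condition $(*)$ holds for integral surfaces, smooth threefolds of Picard number one, homogeneous varieties and varieties covered by lines. When it fails, we prove optimality only at integral slopes.

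\begin{rema}
The least degree of a surface governs Halphen's problem as well. Indeed $1-\chi_0$ is the genus bound of Gruson and Peskine \cite{gp} for smooth space curves on no surface of degree less than $s$. Linear series on such curves were bounded by Chiantini and Ciliberto \cite{chci}. For arbitrary curves in a smooth threefold of Picard number one, Liu \cite{liu} proved that the maximal genus is asymptotic to $d^2/2s$; see \cite{drs,llpz} for refinements. Feyzbakhsh and Li \cite{fl} bound the sections of semistable bundles on smooth curves in the plane or in certain K3 surfaces. In the upper bounds above, the rank and support of $F$ and the dimension and singularities of $X$ are unrestricted.
\end{rema}

Both proofs begin by twisting $F$ so that the failure of the bound is largest. The sections of $F$ then generate a module of slow growth on a generic hyperplane section. In \S\ref{sec:gen} we show that such sections come from a sheaf of dimension at most two on $X$. Its one-dimensional part is controlled by semistability, and its two-dimensional part by the degrees of surfaces in $X$. We deduce Theorem \ref{main1} in \S\ref{sec:exact} and Theorem \ref{main2} in \S\ref{sec:fixed}.

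\section{Subsheaves generated by sections}\label{sec:gen}
In this section $1\le s\le\delta$, and $X\subset\PP^n$ is defined by forms of degree at most $\delta$ and contains no surface of degree less than $s$. Let $F$ be a pure sheaf on $X$ with Hilbert polynomial $dm+\chi$. For a sheaf $G$ of dimension at most one, $d(G)$ is the coefficient of $m$ in its Hilbert polynomial.

The direct image of $F$ under a general projection to $\PP^1$ is a sum $\bigoplus\cO(a_i)$, and $[a_1,\dots,a_d]$ is called the spectrum of $F$ in \cite{cc}. We record it by the numbers
\[
w_l=w_l(F)=h^0(F(l))-h^0(F(l-1))=\#\{i:a_i\ge-l\}.
\]
They are nondecreasing, and $h^1(F)=\sum_{l\ge1}(d-w_l)$. The dual sheaf $F^D=\mathcal{E}xt^{n-1}(F,\omega_{\PP^n})$ is a sheaf on $X$ with $h^0(F^D(l))=h^1(F(-l))$, and it is semistable if $F$ is \cite{maican}. In particular $w_l(F^D)=d-w_{1-l}(F)$.

Let $S=\CC[x_0,\dots,x_n]$, $K=\CC(\alpha_0,\dots,\alpha_n)$ and $h=\sum\alpha_ix_i$. Put $R=(S\otimes K)/(h)$, so that $H=\operatorname{Proj}R$ is the generic hyperplane. Dimensions on $H$ are taken over $K$. Over the chart $\operatorname{Spec}A=\{x_0\neq0\}$ of $\PP^n$, eliminating $\alpha_0$ identifies the coordinate ring of $H$ with a localization of $A[\alpha_1,\dots,\alpha_n]$. Hence the pullback $G\mapsto G_H$ is exact. Also $\chi(G_H(l))=\chi(G(l))-\chi(G(l-1))$.

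\begin{defi}
For a subspace $U\subset H^0(F)$, let $F_U$ be the subsheaf it generates, and let $B_l=B_l(U)$ be the image of $R_l\otimes U$ in $H^0(F_H(l))$. The \emph{growth sequence} of $U$ is
\[
\Delta_l=\dim B_l-\dim B_{l-1}\qquad(l\ge1).
\]
\end{defi}

If $B=\bigoplus B_l$ and $x\in R_1$ is general, then $\Delta_l=\dim(B/xB)_l$. We have $\dim B_l\le w_l(F_U)\le w_l$, and $\dim B_l=d(F_U)$ for $l\gg0$. If $U=H^0(F)$, then $\dim B_0=w_0$, so
\begin{equation}\label{eq:sum}
\sum_{l=1}^i(i+1-l)\Delta_l\le\sum_{l=1}^i(w_l-w_0).
\end{equation}

\begin{lem}\label{lem:green}
Let $N$ be a graded $R$-module, finitely generated in degree zero. If $\dim N_p\le p$ for some $p\ge1$, then a general $y\in R_1$ satisfies $N_{l+1}=yN_l$ for all $l\ge p-1$. In particular, $\Delta_p\le p$ implies $\Delta_p\ge\Delta_{p+1}\ge\cdots$.
\end{lem}
\begin{proof}
For cyclic $N$, Green's hyperplane restriction theorem \cite{green1} says that $\dim N_p\le p$ implies $(N/yN)_p=0$. In general, filter $N$ by adding one generator at a time and apply this to each quotient. Since $N/yN$ is generated in degree zero, it then vanishes in all degrees $\ge p$.
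\end{proof}

The next proposition is a version for modules of two classical facts: persistence of maximal growth \cite{gotz,bgm}, and lifting from a general hyperplane section \cite{laudal,strano}. The device of differentiating with respect to the hyperplane, used here and in Proposition \ref{prop:jets}, is also known; see \cite{green2}.

\begin{prop}\label{prop:lift}
Suppose that $p\ge\delta$ and $\Delta_{p+1}=\Delta_p\le p$. Then the evaluation map factors as $U\otimes\cO_X\twoheadrightarrow E\to F$, where $E$ is a sheaf on $X$ with the following properties.
\begin{enumerate}
\item The image $P_l$ of $R_l\otimes U$ in $H^0(E_H(l))$ maps isomorphically to $B_l$ for $l\le p$. For $l\ge p$,
\[
\dim P_l=\chi(E_H(l))=\dim B_p+(l-p)\Delta_p.
\]
\item The largest subsheaf $T\subset E$ of dimension at most one injects into $F$, and $d(T)\le\dim B_p$.
\end{enumerate}
In particular, $\Delta_p=0$ or $\Delta_p\ge s$.
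\end{prop}
\begin{proof}
Let $J$ be the kernel of $R\otimes U\to B$, and let $J'$ be the submodule generated by $J_{\le p}$. Put $\hat P=(R\otimes U)/J'$ and $N=\hat P/x\hat P$. Here $x\in R_1$ avoids the associated points of the finitely many sheaves on $H$ that occur below, none of which depends on $x$.

Since $\dim N_p=\Delta_p$, Lemma \ref{lem:green} gives $y$ with $N_{l+1}=yN_l$ for $l\ge p-1$. Thus
\[
\dim\hat P_{p+1}\le\dim B_p+\Delta_p=\dim B_{p+1}.
\]
It follows that $J'_{p+1}=J_{p+1}$ and that $y\colon N_p\to N_{p+1}$ is bijective.

For $z\in R_1$ put $\phi_z=y^{-1}z\in\operatorname{End}(N_p)$. These operators commute, because $\phi_{z'}\phi_z(yv)=y^{-1}z'zv$ for $v\in N_{p-1}$. So
\[
N_0\oplus\dots\oplus N_{p-1}\oplus N_p\oplus N_p\oplus\cdots
\]
is a graded $R$-module, with $z$ acting by $\phi_z$ from degree $p$ on. It is generated in degree zero, is killed by $x$, and satisfies the relations $J_{\le p}$. Hence it is a quotient of $N$, and $\dim N_l=\Delta_p$ for all $l\ge p$.

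Next we descend $\hat P$ to $X$. The derivations $x_j\partial/\partial\alpha_k-x_k\partial/\partial\alpha_j$ kill $h$. They act with degree one on $R\otimes U$ and on
\[
\Big(\bigoplus_lH^0(F(l))\otimes K\Big)\Big/(h)\ \supset\ B,
\]
compatibly with the map between these modules. So they preserve $J$. As $J_{p+1}=J'_{p+1}$, they preserve $J'$ by the Leibniz rule.

On the chart $x_0\ne0$, the contraction of $J'$ to $(A\otimes U)[\alpha_1,\dots,\alpha_n]$ is therefore stable under all $\partial/\partial\alpha_k$. By Taylor's formula it contains the coefficients of each of its elements, so it is generated by its intersection with $A\otimes U$. The same holds on the other charts, and these intersections glue. We obtain a quotient $\hat E$ of $U\otimes\cO_{\PP^n}$ such that $\hat E_H$ is the sheaf associated with $\hat P$. Its Hilbert polynomial is $\frac12\Delta_pl^2+O(l)$. Since $p\ge\delta$, the equations of $X$ kill $\hat E$. The kernel of $U\otimes\cO_{\PP^n}\to\hat E$ has image in $F$ which vanishes on $H$. This image is zero by purity, so the evaluation map factors through $\hat E$.

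Let $\bar E$ be the quotient of $\hat E$ by its largest subsheaf of dimension at most one, and let $E$ be the image of $\hat E$ in $F\oplus\bar E$. Then $T=E\cap F$ and $E/T=\bar E$. The surjections $\hat P_l\to P_l\to B_l$ are isomorphisms for $l\le p$.

Let $\bar P_l$ be the image of $P_l$ in $H^0(\bar E_H(l))$. The first differences of $\dim P_l$ and of $\dim\bar P_l$ are Hilbert functions of quotients of $N$. For $l\ge p$ they are nonincreasing, at most $\Delta_p$, and eventually equal to $\Delta_p$. Hence they are constant. This proves (1), and gives $d(T)=\dim P_p-\dim\bar P_p\le\dim B_p$. Finally, if $\Delta_p>0$, the support of $E$ contains a surface of degree at most $\Delta_p$.
\end{proof}

\begin{prop}\label{prop:jets}
Let $U=H^0(F)$ and let $p$ be as in Proposition \ref{prop:lift}. Suppose that $\eta:=w_1-w_0<s$. Then there is a subspace $U'\subset U$ with
\[
\dim U/U'\le\binom{\eta+1}3,\qquad d(F_{U'})-\dim B_0(U')\le w_p-w_{-s}.
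\]
\end{prop}
\begin{proof}
Let $U'$ be the kernel of $U\to H^0(\bar E)$, where $\bar E=E/T$. Then $F_{U'}\subset T$, so $d(F_{U'})\le w_p$.

Choose coordinates so that $x_0$ vanishes on no component of $\operatorname{Supp}\bar E$, and set $x_0=1$. Let $h'=\sum\alpha_i'x_i$ be a second generic linear form, and put
\[
K'=K(\alpha'_0,\dots,\alpha'_n),\qquad M=\Gamma(\operatorname{Spec}A,\bar E)\otimes K',\qquad I=(h,h').
\]
The sequence $h,h'$ is $M$-regular, so $\operatorname{gr}_IM=(M/IM)[h,h']$. Each component $Y$ of $\operatorname{Supp}\bar E$ meets $\{h=h'=0\}$ in the generic fibre of an integral incidence variety. This is a single point, whose residue field has degree $\deg Y\ge s$ over $K'$. Hence every nonzero submodule of $M/IM$ has dimension at least $s$. Also $\bigcap_jI^jM=0$, by purity and Krull's theorem.

Put $V=(U/U')\otimes K'\subset M$ and $V^j=V\cap I^jM$. The class in $I^jM/I^{j+1}M$ of an element $v\in V^j$ has the form $\sum_ie_ih^ih'^{j-i}$ with $e_i\in M/IM$. Let $Z_j$ be the span of all the coefficients $e_i$ so obtained. Then
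\[
\dim V^j/V^{j+1}\le(j+1)\dim Z_j .
\]
For $j\ge1$, the derivatives $\partial v/\partial\alpha_k$ and $\partial v/\partial\alpha'_k$ lie in $V^{j-1}$. Their coefficients are $ix_ke_i$ and $(j-i)x_ke_i$. Therefore $x_kZ_j\subset Z_{j-1}$ for $0\le k\le n$.

The same inclusion holds for $j=0$ if we put $Z_{-1}=\sum_kx_kZ_0$. This space is a quotient of $(P_1\otimes K')/h'(P_0\otimes K')$, so its dimension is at most $\Delta_1\le\eta<s$. If $Z_j=Z_{j-1}$, then $Z_j$ is a submodule of $M/IM$ of dimension less than $s$, hence zero. Thus $\dim Z_j\le(\eta-1-j)_+$. We conclude that $V^s=0$ and
\[
\dim U/U'\le\sum_{j\ge0}(j+1)(\eta-1-j)_+=\binom{\eta+1}3.
\]

Now let $v\in H^0(F(-s))$ and $f\in S_s$. The element $x_0^s\otimes fv-f\otimes x_0^sv$ of $S_s\otimes U$ vanishes in $B_s\cong P_s$, hence in $H^0(\bar E(s))$ by purity. Denoting images in $M$ by a bar, we get $\overline{fv}=f\cdot\overline{x_0^sv}$. By linearity, $h^s\cdot\overline{x_0^sv}$ lies in $V^s=0$. So $\overline{x_0^sv}=0$, and $fv\in U'$ for all $f$. Taking $f$ nonzero on each component of $\operatorname{Supp}F$ gives $\dim B_0(U')\ge w_{-s}$.
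\end{proof}

Semistability enters through the following estimate.

\begin{lem}\label{lem:ss}
Let $F$ be semistable with $\chi\le0$, and put $\lambda=\lfloor-\chi/d\rfloor$. Suppose $U\subset H^0(F)$ satisfies $d(F_U)-\dim B_0(U)\le s\nu$ for an integer $\nu\ge0$. Then
\[
\dim U\le\frac s2(\nu+2\delta-\lambda)_+^2 .
\]
\end{lem}
\begin{proof}
Put $d'=d(F_U)$, and let $l_0$ be the first index $\ge\delta$ with $\Delta_{l_0}<s$. Since $\sum\Delta_l\le s\nu$, we have $l_0\le\nu+\delta$, and $d'-\dim B_l\le s(\nu+\delta-l)$ for $l<l_0$. From $l_0$ on, $\Delta_l$ decreases strictly until it vanishes, by Lemma \ref{lem:green} and Proposition \ref{prop:lift}. As $s\le\delta$, we obtain
\[
d'-\dim B_l\le s(\nu+2\delta-l)_+\qquad\text{for all }l\ge0 .
\]
Semistability gives $\chi(F_U)\le-\lambda d'$. Hence
\[
\dim U\le\chi(F_U)+h^1(F_U)\le-\lambda d'+\sum_{l\ge1}(d'-\dim B_l)\le\sum_{l>\lambda}(d'-\dim B_l),
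\]
and the lemma follows by summing.
\end{proof}

\section{The proof of Theorem \ref{main1}}\label{sec:exact}
We first collect the properties of the numbers $b_r$. Let $s\ge2$ and $d>s^2$, and put $\omega(r)=b_r-b_{r-s}$, so that $b_r=\sum_{j\ge0}\omega(r-js)$.

\begin{lem}\label{lem:num}
\begin{enumerate}
\item $0\le\omega(r+1)-\omega(r)\le1$ and $\omega(r)+\omega(\kappa+s-r)=d$. Hence $b_r$ and $\chi_r$ are nondecreasing, $\chi_{r+s}=\chi_r+d$, and $\chi_{\kappa-r}=-\chi_r$.
\item $\omega(r)\ge r+1-\binom{s-1}2$ for $r<d$.
\item If $0\le\eta<\omega(r+1+s)-\omega(r+1)$, then $\eta<s$, and both $b_r$ and $b_{\kappa-r-1}$ are at least $\binom{\eta+1}3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma=\{i(s-1)+js:0\le i<s,\ j\ge0\}$ be the semigroup generated by $s-1$ and $s$. By Sylvester's theorem it has $\binom{s-1}2$ gaps, and $\sigma\in\Sigma$ if and only if $s^2-3s+1-\sigma\notin\Sigma$. In particular $d\in\Sigma$.

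The difference $c_r-c_{r-s}$ counts the elements of $\Sigma$ that are at most $r$. So $\omega(r)$ counts the elements of $\Sigma\setminus(d+\Sigma)$ that are at most $r$. This set has $d$ elements and is preserved by $\sigma\mapsto\kappa+s+1-\sigma$. Parts (1) and (2) follow.

In (3), the interval $[r+2,r+1+s]$ contains $\eta+1$ elements of this set, which are distinct modulo $s$. So $\eta<s$ and $\eta(s-1)\le r+1+s$, whence $r\ge(\eta-2)s$. The reflected interval $[\kappa-r,\kappa-r-1+s]$ likewise gives $\kappa-r-1\ge(\eta-2)s$. Finally, $b_{(\eta-2)s}=\sum_{i\ge0}\binom{\eta-i}2=\binom{\eta+1}3$.
\end{proof}

\begin{lem}\label{lem:worst}
Suppose \eqref{eq:main} fails for some semistable sheaf of multiplicity $d$ on $X$. Then there are an integer $r$ and a semistable sheaf $F$ on $X$ with Hilbert polynomial $dm+\chi$ such that:
\begin{enumerate}
\item $\chi\le0$, $\chi\le\chi_{r+1}$ and $h^0(F)>b_r$;
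\item $\eta:=w_1-w_0<s$ and $h^0(F)>\binom{\eta+1}3$;
\item for all $i\ge1$, both $\sum_{l=1}^i(w_l-w_0)$ and $\sum_{l=1}^i(w_1-w_{1-l})$ are at most $s\binom{i+1}2$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a pair $(F,r)$ \emph{bad} if $\chi_r\le\chi(F)\le\chi_{r+1}$, $h^0(F)>b_r$ and $h^1(F)>b_{\kappa-r-1}$. A failure of \eqref{eq:main} gives a bad pair. For this pair, put
\[
e_0(j)=h^0(F(j))-b_{r+js},\qquad e_1(j)=h^1(F(j))-b_{\kappa-r-1-js}.
\]
By Lemma \ref{lem:num}(1),
\begin{align*}
e_0(j)-e_0(j-1)&=w_j-\omega(r+js),\\
e_1(j)-e_1(j-1)&=w_j-\omega(r+1+js).
\end{align*}
So $e_0-e_1$ increases by $0$ or $1$ at each step. Both $e_0(j)$ and $e_1(j)$ are positive for only finitely many $j$. Among these, take the largest $j$ that maximizes $e_0+e_1$. Replacing $(F,r)$ by $(F(j),r+js)$, we may assume $j=0$.

Let $i>0$. Then $e_1(i)<e_1(0)$, since otherwise $e_0(i)\ge e_0(0)$ as well. Similarly $e_0(-i)\le e_0(0)$, since otherwise $e_1(-i)>e_1(0)$. Finally $e_1(-1)\le e_1(0)$, since otherwise $e_0(-1)\ge e_0(0)$. These three inequalities say that
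\[
\sum_{l=1}^iw_l<\sum_{l=1}^i\omega(r+1+ls),\qquad
\sum_{l=1}^iw_{1-l}\ge\sum_{l=1}^i\omega(r+s-ls),
\]
and $w_0\ge\omega(r+1)$. In particular $w_1<\omega(r+1+s)$, so $w_1\le\omega(r+s)$. As $\omega$ grows by at most one at each step, (3) follows.

Moreover $\eta<\omega(r+1+s)-\omega(r+1)$. By Lemma \ref{lem:num}(3), $\eta<s$, and both $h^0(F)$ and $h^1(F)$ exceed $\binom{\eta+1}3$.

If $\chi(F)>0$, we pass to the bad pair $(F^D,\kappa-r-1)$. This preserves $\eta$ and interchanges the two sums in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
Suppose the bound fails, and take $F$ and $r$ as in Lemma \ref{lem:worst}. Let $\Delta_l$ be the growth sequence of $H^0(F)$. We claim that $\Delta_{p+1}=\Delta_p\le p$ for some $p$ with $\delta\le p\le4\delta$.

Assume not, and let $1\le l\le4\delta$. If $\Delta_l\le l$, then by Lemma \ref{lem:green} the sequence is nonincreasing from $l$ on, and it drops after each index from $\max\{l,\delta\}$ to $4\delta$. So in all cases $\Delta_l\ge\min\{l,4\delta+1-l\}$. This gives
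\[
\sum_{l=1}^{4\delta}(4\delta+1-l)\Delta_l\ge(4\delta+1)\delta(2\delta+1)>s\binom{4\delta+1}2,
\]
contradicting \eqref{eq:sum} and Lemma \ref{lem:worst}(3). The claim is proved.

Since $w_l$ is nondecreasing, Lemma \ref{lem:worst}(3) with $i=2p-1$ and $i=2s+1$ yields
\[
w_p-w_0\le s(2p-1),\qquad w_1-w_{-s}\le s(2s+1).
\]
Hence $w_p-w_{-s}\le10s\delta$. Apply Lemma \ref{lem:ss} with $\nu=10\delta$ to the subspace $U'$ of Proposition \ref{prop:jets}. With $\lambda=\lfloor-\chi/d\rfloor$ we get
\[
h^0(F)\le\binom{\eta+1}3+\frac s2(12\delta-\lambda)_+^2 .
\]
By Lemma \ref{lem:worst}(2), this forces $\lambda<12\delta$. As $\binom{\eta+1}3\le s\delta^2/2$, it follows that
\begin{equation}\label{eq:small}
h^0(F)\le\frac s2(13\delta-\lambda)^2 .
\end{equation}

On the other hand, $\chi_{r+1+(\lambda+1)s}\ge\chi+(\lambda+1)d>0$. Since $\chi_i\le0$ for $2i\le\kappa$, we have $r+1+(\lambda+1)s>\kappa/2$. Therefore
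\[
r+1-\binom{s-1}2>\frac d2-\lambda s-\frac{3s}2-1\ge s(14\delta-\lambda).
\]
So $r\ge r_1:=\binom{s-1}2-1+s(14\delta-\lambda)$, and $r_1<d$. By Lemma \ref{lem:num}(2),
\[
h^0(F)>b_{r_1}\ge\sum_{j\ge0}s(14\delta-\lambda-j)_+\ge\frac s2(14\delta-\lambda)^2 .
\]
This contradicts \eqref{eq:small}.
\end{proof}

The next example proves part (2) of Theorem \ref{main1}.

\begin{exam}\label{ex:sharp}
Let $Y\subset\PP^3$ be a smooth surface of degree $s$ with a plane section $\Pi=\ell_1+\dots+\ell_s$, and let $d>s^2$. For $r=js+i$ with $0\le i<s$, put $D_r=j\Pi+\ell_1+\dots+\ell_i$. Then $\cO_Y(D_r)=I_{\Gamma,Y}(j+1)$, where $\Gamma$ is a plane curve of degree $s-i$. Hence $H^1(\cO_Y(D_r))=0$ and
\[
h^0(\cO_Y(D_r))=\sum_{l=0}^{s-1}\binom{j+3-l}2-\sum_{l=0}^{s-i-1}(j+2-l)_+=c_r .
\]
The class $D_r-D_{r-d}$ equals $k\Pi-\Gamma'$, where $k=\lceil d/s\rceil>s$ and $\Gamma'$ is a sum of fewer than $s$ of the lines. As $s\Pi-\Gamma'$ is globally generated, this class is very ample. Let $C$ be a smooth connected curve in it. It has degree $d$, and every line bundle on $C$ is stable.

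The sheaf $F_r=\cO_C(D_r)$ has $h^0(F_r(l))=b_{r+ls}$ for all $l$. Taking $l\gg0$ shows that $\chi(F_r)=\chi_r$. Now let $\chi_r\le\chi<\chi_{r+1}$. Adding $\chi-\chi_r$ points to $F_r$ gives a line bundle with at least $b_r$ sections. Subtracting $\chi_{r+1}-\chi$ points from $F_{r+1}$ gives one with at least $b_{r+1}-(\chi_{r+1}-\chi)$ sections. Both have Euler characteristic $\chi$, so \eqref{eq:main} is attained.

For $r=0$ the adjunction formula gives, with $\epsilon=\deg\Gamma'$,
\begin{equation}\label{eq:gp}
\chi_0=-\frac d2\Big(\frac ds+s-4\Big)+\frac{(s-1)\epsilon(s-\epsilon)}{2s}.
\end{equation}
\end{exam}

\begin{exam}\label{ex:range}
Let $\delta>2s$, and let $X\subset\PP^3$ be a smooth complete intersection curve of type $(s-1,\delta)$. The stable sheaf $\cO_X$ has $d=(s-1)\delta$ and $\chi=-\frac d2(\delta+s-5)$. By \eqref{eq:gp} we have $\chi<\chi_0$, so the right side of \eqref{eq:main} is zero. But $h^0(\cO_X)=1$. Thus a threshold of order $s\delta$ is necessary in Theorem \ref{main1}.
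\end{exam}

We can now answer the question of Choi and Chung in large degree.

\begin{coro}
Suppose $X$ contains no plane and is defined by forms of degree at most $\delta$, where $\delta\ge2$. If $d\ge60\delta$ and $|\chi|<g(d)$, then no semistable sheaf on $X$ attains \eqref{eq:cc}.
\end{coro}
\begin{proof}
By adding points to or subtracting points from $\cO_C(k)$ on a smooth plane curve, we see that the bound \eqref{eq:cc} is at least $\min\{\binom{k+2}2,\chi+\binom{d-1-k}2\}$ for every $k$ with $0\le k\le d-3$. So if $F$ attains it, then for each such $k$
\[
h^0(F)\ge\binom{k+2}2\quad\text{or}\quad h^1(F)\ge\binom{d-1-k}2 .
\]
The cases $k=0$ and $k=d-3$ show that $h^0(F)$ and $h^1(F)$ are positive. By \eqref{eq:main} with $s=2$, there is $i\in\{r,r+1\}$ with $h^0(F)\le b_i$ and $h^1(F)\le b_{d-4-i}$. Thus $0\le i\le d-4$. Since $b_j=\lfloor(j+2)^2/4\rfloor$ for $0\le j<d$, both displayed inequalities fail for $k=\max\{i,1\}$.
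\end{proof}

\section{The bound for a fixed projective variety}\label{sec:fixed}
In this section we prove Theorem \ref{main2}. Replacing $\cO_X(1)$ by $\cO_X(k)$ multiplies $d,\rho,\rho',u$ by $k$ and $s$ by $k^2$. It changes neither semistability nor $\beta_X$. So we may assume that $X\subset\PP^n$ is defined by forms of degree at most $\delta$, with $\delta\ge s$. Constants in $O(1)$, and the meaning of ``large'', depend only on this embedding.

A torsion-free sheaf $L$ of rank one on an integral surface $Y$ has finite colength in its reflexive hull, which is Cohen--Macaulay \cite[\S1.1]{HL}. Serre duality for the hull shows that $\Theta(Y)=-\Theta(Y)$. Interchanging $\rho$ and $\rho'$ in \eqref{eq:phi} shows that
\begin{equation}\label{eq:sym}
\beta_X(d,\chi)=\chi+\beta_X(d,-\chi).
\end{equation}

\begin{lem}\label{lem:bog}
A torsion-free sheaf $L$ of rank one on an integral surface of degree $s$ satisfies $\chi(L)\le\rho(L)^2/2s+s^3/2$.
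\end{lem}
\begin{proof}
We adapt the argument given for the spectrum in \cite{cc}. Let $V$ be the direct image of $L$ under a finite linear projection to $\PP^2$. It is torsion-free of rank $s$, and the remaining coordinates give maps $V\to V(1)$. If two consecutive Harder--Narasimhan slopes of $V$ differed by more than one, the corresponding step of the filtration would be preserved by these maps. This is impossible, as $L$ has rank one. So the slopes $\mu_i$ lie within $s$ of their mean.

Let $r_i$ be the ranks of the factors. Then $\rho(L)=\sum r_i(\mu_i+\frac32)$. By Riemann--Roch and Bogomolov's inequality \cite[Theorem 3.4.1]{HL},
\[
\chi(L)\le\frac12\sum r_i\Big(\mu_i+\frac32\Big)^2\le\frac{\rho(L)^2}{2s}+\frac{s^3}2.\qedhere
\]
\end{proof}

Put $t=s\mu+d/2$. For an admissible triple, put $e=\rho+\rho'$ and $\xi=s\mu+e/2=t-u/2$. Then \eqref{eq:phi} becomes
\begin{equation}\label{eq:phi2}
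\varphi=\frac{\rho^2}{2s}-\frac es(\rho-\xi)_++u\mu_+ .
\end{equation}

\begin{lem}\label{lem:beta}
Let $d\in\Deg(X)$ be large.
\begin{enumerate}
\item If $\beta_X(d,\chi)>\chi_+$, then $\beta_X(d,\chi)$ is attained by a triple with $u=O(1)$ and $\rho=t+O(1)$.
\item If $\mu\le\frac12$ and $t$ is large, then $\beta_X(d,\chi)>\chi_+$.
\item $\beta_X(d,\chi)-\beta_X(d,\chi-d)=\min\{t_+,d\}+O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:sym} we may assume $\mu\le0$. Take an optimal triple. As a function of $\rho'\ge0$, the second entry of the minimum in \eqref{eq:phi} is convex, and it is nonpositive at $0$. So it is increasing wherever it is positive. We may therefore replace $u$ by the least element of $\Deg(X)$ in its class modulo $s$, increasing $\rho'$ accordingly. Then $u=O(1)$.

If $\rho\le\xi-s$, the triple $(\rho+s,\rho'-s,u)$ is better. If $\rho\ge\xi+s$, then $0<\varphi\le\rho^2/2s-e$ forces $\rho\ge s$, and $(\rho-s,\rho'+s,u)$ is better. Hence $|\rho-\xi|<s$.

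(2) Take the least $u\in\Deg(X)$ congruent to $d$ modulo $s$, and any $Y$. Choose $\rho\in\Theta(Y)$ with $\xi-s<\rho\le\xi$. This defines an admissible triple with $\varphi\ge\rho^2/2s>\chi_+$.

(3) By \eqref{eq:sym} we may assume $\mu\le\frac12$. If $t$ is bounded above, both values of $\beta_X$ are $O(1)$ by (1). If $t$ is large, then by (2) both are attained by triples as in (1). Replacing $(\rho,\rho',\mu)$ by $(\rho\pm s,\rho'\mp s,\mu\pm1)$ changes $\varphi$ by $\pm t+O(1)$. Applying this to each of the two optimal triples gives the two required inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
For bounded $d$ we have $h^0(F)\le\chi_++O(1)$ by \cite{cc}. So let $d$ be large; it lies in $\Deg(X)$. The function
\[
j\mapsto h^0(F(j))-\beta_X(d,\chi+jd)
\]
is nonpositive for $|j|\gg0$. We may assume that it has a positive maximum, and we must bound this maximum. After twisting, it is attained at $j=0$. By duality and \eqref{eq:sym}, we may also assume $\chi\le0$. Maximality gives
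\[
w_0\ge\beta_X(d,\chi)-\beta_X(d,\chi-d),\qquad \sum_{l=1}^iw_l\le\beta_X(d,\chi+id)-\beta_X(d,\chi).
\]
Let $U=H^0(F)$. By Lemma \ref{lem:beta}(3) and \eqref{eq:sum},
\begin{equation}\label{eq:growth}
\sum_{l=1}^i(i+1-l)(\Delta_l-s)\le i\cdot O(1)\qquad(i\ge1).
\end{equation}
If $\Delta_l>s$ for $\delta\le l\le i$, the left side is at least $\binom{i-\delta+2}2-s\delta i$. Hence $\Delta_l\le s$ for some bounded $l\ge\delta$. By Lemma \ref{lem:green}, there is a bounded $p\ge\delta$ with $\Delta_{p+1}=\Delta_p\le s$. By \eqref{eq:growth}, $\dim B_p-\dim B_0=O(1)$.

Let $E$ and $T$ be as in Proposition \ref{prop:lift}, and let $Q_l$ be the image of $S_l\otimes U$ in $H^0(E(l))$. Then $Q_0=U$ and $\dim Q_l-\dim Q_{l-1}\ge\dim P_l$. Also $\dim Q_l=\chi(E(l))$ for $l\gg0$. Summing, and using Proposition \ref{prop:lift}(1), we get
\begin{equation}\label{eq:chiE}
h^0(F)\le\chi(E)+\sum_{l=1}^p\big(\chi(E_H(l))-\dim B_l\big)\le\chi(E)+O(1).
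\end{equation}
Since $T\subset F$, semistability gives $\chi(T)\le0$. If $\Delta_p=0$, then $E=T$ and $h^0(F)=O(1)$.

Otherwise $\Delta_p=s$. Then $L=E/T$ is pure of dimension two and multiplicity $s$. So it is torsion-free of rank one on an integral surface $Y$ of degree $s$. The same is true of $L'=\ker(E\to F)$, which embeds in $L$. Put $\rho=\rho(L)$ and $\rho'=-\rho(L')$. Then $\rho+\rho'=d(F_U)-d(T)$, so
\[
u:=d-\rho-\rho'=d(T)+d(F/F_U)\in\Deg(X).
\]
We have $\chi(E)=\chi(L)+\chi(T)=\chi(L')+\chi(F_U)$. By semistability, $\chi(F_U)\le\mu\, d(F_U)\le\mu(\rho+\rho')$. Now \eqref{eq:chiE} and Lemma \ref{lem:bog} give
\[
h^0(F)\le\min\Big\{\frac{\rho^2}{2s},\ \frac{\rho'^2}{2s}+(\rho+\rho')\mu\Big\}+O(1).
\]
It remains to check the signs. From $\chi(L'_H(p))=\dim B_p-d(F_U)\le0$ we get $\rho'\ge0$. From $\chi(L_H(p))=\dim B_p-d(T)\ge0$ we get $\rho\ge-sp$. If $\rho<0$, then $h^0(F)=O(1)$. If $\rho\ge0$, the triple $(\rho,\rho',u)$ is admissible. In both cases the bound follows.
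\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
If $\beta_X(d,\chi)=\chi_+$, any semistable sheaf with the given Hilbert polynomial will do. We get one by twisting a sheaf with $|\mu|\le\frac12$, a case where $\beta_X>\chi_+$ by Lemma \ref{lem:beta}(2). By duality, it is therefore enough to treat $\chi\le0$ with $\beta_X(d,\chi)>0$. Take an optimal triple as in Lemma \ref{lem:beta}(1), and assume $(*)$ for the moment.

There are finitely many possibilities for $u$ and for the classes of $\rho,\rho'$ modulo $s$. For each of them we fix a surface $Y$ and the following data:
\begin{itemize}
\item integral curves $C_1,\dots,C_q$ of total degree $u$, and points $y_i\in C_i\cap Y$, with repetitions allowed;
\item torsion-free sheaves $L'\subset L$ of rank one on $Y$, with $\rho(L)\equiv\rho$ and $\rho(L')\equiv-\rho'$ modulo $s$, such that $L'$ is Cohen--Macaulay and $L$ needs at least $q$ generators at each $y_i$.
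\end{itemize}
The condition on generators is arranged by multiplying $L$ by high powers of the ideals of the $y_i$. The inclusion is then arranged by twisting $L'$ down.

Choose $j,k$ with $\rho(L(j))=\rho$ and $\rho(L'(j-k))=-\rho'$. Then $k$ is large. Let $f$ be a general form of degree $k$ vanishing at the $y_i$, and put
\[
G=L(j)/fL'(j-k).
\]
This sheaf is pure, because $L'$ is Cohen--Macaulay. By Bertini's theorem its cycle is $C+Z$, where $C$ is an integral curve of degree $ks$ and $Z$ is the fixed cycle of $L/L'$. Since $L$ and $L'$ are fixed and $\rho,\rho'\ge0$,
\begin{equation}\label{eq:G}
h^0(G)\ge\frac{\rho^2}{2s}-O(1),\qquad\chi(G)=\frac{\rho^2-\rho'^2}{2s}+O(1).
\end{equation}

Write $\theta(\cdot)=\chi(\cdot)-\mu\,d(\cdot)$. Call a sheaf \emph{small} if its support does not contain $C$. Let $G'\ne0$ be a small subsheaf of $G$. Then $1\le d(G')\le\deg Z$. Lemma \ref{lem:bog}, applied to the preimage of $G'$ in $L(j)$, gives $\chi(G')\le-d(G')\rho'/s+O(1)$. In the same way, a small one-dimensional quotient $G''$ of $G$ has $\chi(G'')\ge d(G'')\rho/s-O(1)$. Since $\rho=t+O(1)$ and $\rho'=d-t+O(1)$, we obtain
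\begin{equation}\label{eq:theta}
\theta(G')\le-\frac d{2s}+O(1),\qquad\theta(G'')\ge\frac d{2s}-O(1).
\end{equation}

Choose torsion-free sheaves $W_i$ of rank one on $C_i$ with $0\le\theta(W_i)<1$, and surjections $W_i\to\CC_{y_i}$. Put $W=\bigoplus W_i$ and $Q=\bigoplus\CC_{y_i}$. Let $G_1$ be obtained from $G$ by either adding or subtracting general points of $C$. This does not change the small subsheaves or the small pure quotients, so \eqref{eq:theta} holds for $G_1$. By the condition on generators there is a surjection $G_1\to Q$. Define
\[
F=\ker(G_1\oplus W\to Q),
\]
with the number of points chosen so that $\chi(F)=\chi$. Then $F$ is pure of multiplicity $d$, and $\chi(G_1)=(\rho+\rho')\mu+O(1)$. By \eqref{eq:G},
\[
h^0(F)\ge h^0(G)-(\chi(G)-\chi(G_1))_+-q\ge\varphi-O(1).
\]

We check that $F$ is semistable. Let $F'\subset F$ be saturated. As $C$ occurs once in the cycle of $F$, either $F'$ or $F/F'$ is small.

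If $F'$ is small, it is an extension of a small subsheaf of $G_1$ by a subsheaf of $\ker(W\to Q)$. This kernel is a sum of stable sheaves with $\theta<0$. So $\theta(F')\le0$ by \eqref{eq:theta}.

If $F/F'$ is small, it is an extension of a quotient of $W$ by a small pure quotient of $\ker(G_1\to Q)$. The former has $\theta\ge0$. The latter is zero, or has colength $q$ in a small one-dimensional quotient of $G_1$. So $\theta(F/F')\ge0$ by \eqref{eq:theta}, and $F$ is semistable.

Finally, suppose instead of $(*)$ that the slope is an integer for the original polarization. Then $\mu\deg C_i\in\ZZ$ for all curves $C_i$. We omit the points $y_i$, choose $W_i$ with $\theta(W_i)=0$, and take $F=G_1\oplus W$. The same argument applies.
\end{proof}

As a consequence we get a Clifford inequality on any polarized projective scheme of dimension at least two.

\begin{coro}
In the situation of Theorem \ref{main2}, a semistable sheaf with $|\chi|\le d^2/2s$ satisfies
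\[
h^0(F)\le\frac\chi2+\frac{d^2}{8s}+\frac{s\chi^2}{2d^2}+c .
\]
\end{coro}
\begin{proof}
The right side is $t^2/2s+c$, and by duality we may assume $\chi\le0$. Consider a triple with $\varphi>0$. Then $e^2/2s+e\mu>0$, so $\xi>0$. Either $\rho\le\xi$ or $\rho'\le e-\xi$, and in both cases $\varphi\le\xi^2/2s\le t^2/2s$.
\end{proof}

\begin{exam}
Let $X$ be a smooth connected surface of degree $s$, and let $\gamma$ be the greatest common divisor of the degrees of its curves. Riemann--Roch gives $\Theta(X)=\frac12\deg K_X+\gamma\ZZ$. As in the proof of Lemma \ref{lem:beta}(1), we may take $u=0$. Let $d$ be a large multiple of $\gamma$ and let $|\chi|\le d$. By Theorem \ref{main2} and \eqref{eq:phi2}, the largest value of $h^0(F)$ is
\[
\frac{t^2}{2s}-\frac d{2s}\operatorname{dist}\big(t,\Theta(X)\big)+O(1),\qquad t=\frac{s\chi}d+\frac d2 .
\]
Thus the quadratic term depends only on the degree of $X$, while the linear term depends on the degrees of its curves and of its canonical class.
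\end{exam}

\end{document}
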